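# Stein's paradox under communication constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much information must pass between independent statistical problems for Stein's paradox to occur. We show that a combination of admissible rules cannot be dominated by any private-coin protocol that exchanges a bounded number of bits, whatever the models and losses. This contains Gutmann's impossibility theorems for finite sample spaces and for nonanticipative rules. Then, we determine the communication needed for $d\ge3$ normal means. With a public coin, two bits suffice to dominate the usual estimator and one bit does not. With private coins, a fixed gain at the origin with worst-case excess risk $\varepsilon$ costs $\log_2\log\log(1/\varepsilon)+O(1)$ bits.

## 1 Introduction

Let $X_1,\dots,X_d$ be independent with $X_i\sim{\rm N}(\theta_i,1)$, and let $\theta\in\mathbb R^d$ be estimated under the quadratic loss. We compare an estimator $\delta$ with $X$ through its excess risk
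$$
\Delta(\theta)={\rm E}_\theta\|\delta-\theta\|^2-d .
$$
Stein (1956) proved that $X$ is inadmissible for $d\ge3$, although each $X_i$ is admissible for $\theta_i$. The estimator
$$
\delta_{\rm JS}=\left(1-\frac{d-2}{\|X\|^2}\right)X
$$
of James and Stein (1961) has $\Delta<0$ everywhere and $\Delta(0)=-(d-2)$. The same paradox occurs for general location parameters (Brown, 1966), Poisson means (Clevenson and Zidek, 1975) and gamma scales (Berger, 1980).

Each coordinate of $\delta_{\rm JS}$ uses the other observations through the real number $\|X\|^2$. We ask whether finitely many bits would do, in the communication model of Yao (1979); see also Kushilevitz and Nisan (1997). Agent $i$ holds $X_i$ and a random seed $\omega_i$. The seeds are independent of each other and of the data. A *private-coin protocol* is a binary tree in which each internal node names an agent and a bit for that agent to announce, computed from $(X_i,\omega_i)$. The leaf $\tau$ that is reached is the *transcript*, and agent $i$ then makes a decision based on $(X_i,\omega_i,\tau)$. The protocol *uses $b$ bits* if the tree has depth at most $b$. In a *public-coin protocol*, the tree and all these functions may depend on one further independent seed that every agent sees. All maps are assumed measurable.

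The closest earlier results are two theorems of Gutmann. Gutmann (1982a) showed that the paradox is impossible when the sample spaces are finite. Gutmann (1982b) showed that it is impossible for nonanticipative rules, whose $i$th decision uses only $X_1,\dots,X_i$. Neither covers a protocol, in which agents keep their exact observations and messages travel in all directions. Work on estimation with limited communication, such as Duchi et al. (2014), Zhu and Lafferty (2014) and Cai and Wei (2020), concerns the minimax risk of an estimate built from the transmitted bits alone. It does not address domination in independent problems. To our knowledge, the question has remained undecided even for three normal means.

We answer it as follows.

1. In arbitrary independent decision problems, no private-coin protocol of bounded length dominates a combination of admissible rules (Theorem 2.1). Both of Gutmann's theorems are special cases.
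2. For $d\ge3$ normal means, the least number of bits with which a public-coin protocol dominates $X$ is exactly two (Theorems 3.1 and 3.2). A number of bits independent of $d$ recovers any fixed fraction below one of the James–Stein gain at the origin (Theorem 5.2).
3. For fixed $0<c<d-2$, the least number of bits with which a private-coin protocol attains $\Delta(0)\le-c$ and $\sup_\theta\Delta(\theta)\le\varepsilon$ is $\log_2\log\log(1/\varepsilon)+O(1)$ as $\varepsilon\to0$ (Theorem 5.1).

Section 2 treats general decision problems, and Section 3 gives the two-bit protocol. Section 4 proves the lower bound for private coins and Section 5 the matching upper bound. An approximation argument is deferred to the Appendix.

## 2 Admissibility under finite communication

In this section the models are arbitrary. Problem $i$ has an observation $X_i\sim P_{i,\theta_i}$, a parameter set $\Theta_i$, a measurable action space and a loss $L_i(\theta_i,a)\ge0$. The observations are independent, the parameter set of the combined problem is $\prod_i\Theta_i$, and its loss is $\sum_iL_i$. Rules are Markov kernels, and admissibility is understood among randomized rules.

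We need the fact that an admissible rule is exactly Bayes against finitely many competitors. This is essentially a result of Duanmu, Roy and Schrittesser (2021). We include a short proof.

**Lemma 2.1.** *In a single decision problem, let $\delta$ be admissible, and let $\delta,\delta^1,\dots,\delta^T$ have finite risk functions. For every $\theta^0$, there is a finitely supported prior $\pi$ with $\pi(\{\theta^0\})>0$ such that*
$$
\int\{R(\theta,\delta^t)-R(\theta,\delta)\}\,\pi({\rm d}\theta)\ge0,\qquad t=1,\dots,T.
$$

*Proof.* Let $r(\theta)\in\mathbb R^T$ be the vector of integrands, and let $C$ be the convex hull of its values. Theorem 20.2 of Rockafellar (1970) states that, if a nonempty polyhedral convex set misses the relative interior ${\rm ri}\,C$, then some hyperplane not containing $C$ separates it from $C$.

Suppose that $[0,\infty)^T$ misses ${\rm ri}\,C$. Then there are $\lambda\neq0$ and $\alpha$ with $\lambda^\top y\ge\alpha$ on $[0,\infty)^T$ and $\lambda^\top z\le\alpha$ on $C$, the latter strictly for some $z$. The first inequality forces $\lambda\ge0$ and $\alpha\le0$. Hence $\lambda^\top r(\theta)\le0$ for all $\theta$, strictly for some $\theta$. Choosing $\delta^t$ with probability proportional to $\lambda_t$ then dominates $\delta$, a contradiction.

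Thus some $z\in{\rm ri}\,C$ has nonnegative coordinates. As a relative interior point, it equals $p\,r(\theta^0)+(1-p)z'$ for some $0<p<1$ and $z'\in C$. Writing $z'$ as a finite convex combination of values of $r$ gives $\pi$. ∎

A rule $\delta'$ for the combined problem is described by the kernels $\delta'_i(\cdot\mid x)$ of its $d$ decisions. We say that it has *finite feedback* if, for each $i$, there is a set $S_i\subset\{1,\dots,i-1\}$ such that
$$
\delta_i'(\cdot\mid x)=\sum_{t=1}^{T}Q_{it}(\cdot\mid x_{S_i},x_i)\,h_{it}(x_{S_i'}). \tag{1}
$$
Here $T<\infty$, $S_i'$ is the complement of $S_i\cup\{i\}$, each $Q_{it}$ is a subprobability kernel, and $0\le h_{it}\le1$.

Every private-coin protocol of bounded length has this form. Each announcement on the path to a leaf constrains only the speaker, so there are sets $A_{j\tau}$ with
$$
\{\text{the transcript is }\tau\}=\bigcap_{j=1}^d\{(X_j,\omega_j)\in A_{j\tau}\}. \tag{2}
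$$
This is the usual rectangle property. Put $a_{j\tau}(x_j)={\rm P}\{(x_j,\omega_j)\in A_{j\tau}\}$. Then (1) holds with $S_i=\emptyset$, $h_{i\tau}=\prod_{j\ne i}a_{j\tau}$ and
$$
Q_{i\tau}(B\mid x_i)={\rm P}\{(x_i,\omega_i)\in A_{i\tau}\text{ and the decision of agent $i$ at }\tau\text{ lies in }B\}.
$$

**Theorem 2.1.** *For each $i$, let $\delta_i$ be admissible in problem $i$ with finite risk. Let $\delta'$ have finite feedback and finite risk, and let $R_i(\theta,\delta')$ be its expected loss in problem $i$. For every $\theta^0$, there is a finitely supported product prior $\pi$ with $\pi(\{\theta^0\})>0$ such that*
$$
\int\{R_i(\theta,\delta')-R_i(\theta_i,\delta_i)\}\,\pi({\rm d}\theta)\ge0,\qquad i=1,\dots,d. \tag{3}
$$
*Consequently, no rule with finite feedback dominates $(\delta_1,\dots,\delta_d)$.*

*Proof.* Let $m_{it}(x_{S_i},x_i)$ be the total mass of $Q_{it}$, and put $\beta_{it}(\theta_{S_i'})={\rm E}_\theta h_{it}(X_{S_i'})$. Terms with $\beta_{it}\equiv0$ contribute nothing to the risk and are dropped. For the others, define
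$$
r_{it}(\theta_{S_i},\theta_i)={\rm E}_\theta\left[\int L_i(\theta_i,a)\,Q_{it}({\rm d}a\mid X_{S_i},X_i)-m_{it}(X_{S_i},X_i)\int L_i(\theta_i,a)\,\delta_i({\rm d}a\mid X_i)\right].
$$
This is finite, because both rules have finite risk and $\theta_{S_i'}$ can be chosen freely to make $\beta_{it}$ positive. From $\sum_tm_{it}h_{it}=1$ almost surely and independence,
$$
R_i(\theta,\delta')-R_i(\theta_i,\delta_i)=\sum_t r_{it}(\theta_{S_i},\theta_i)\,\beta_{it}(\theta_{S_i'}). \tag{4}
$$

We choose finitely supported priors $\pi_1,\dots,\pi_d$ in this order. Suppose that $\pi_1,\dots,\pi_{i-1}$ have been chosen, and let $\pi_{S_i}=\prod_{j\in S_i}\pi_j$. For each $t$, define a rule for problem $i$ alone as follows. Simulate $\tilde X_{S_i}$ from the marginal distribution under $\pi_{S_i}$, independently of $X_i$, and draw the action from
$$
Q_{it}(\cdot\mid\tilde X_{S_i},X_i)+\{1-m_{it}(\tilde X_{S_i},X_i)\}\,\delta_i(\cdot\mid X_i).
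$$
Its risk is $R_i(\theta_i,\delta_i)+\int r_{it}\,{\rm d}\pi_{S_i}$, which is finite. Lemma 2.1 gives a prior $\pi_i$ with $\pi_i(\{\theta_i^0\})>0$ and
$$
\iint r_{it}\,{\rm d}\pi_{S_i}\,{\rm d}\pi_i\ge0\quad\text{for every }t.
$$

Under $\pi=\prod_i\pi_i$, the integral of each term of (4) is a product of two nonnegative numbers. This proves (3).

Finally, suppose that $\delta'$ dominates $(\delta_1,\dots,\delta_d)$, with strict inequality at $\theta^0$. Then its risk is finite and the sum over $i$ of the left sides of (3) is negative, a contradiction. ∎

With $S_i=\{1,\dots,i-1\}$ and $T=1$, we recover the nonanticipative theorem of Gutmann (1982b). If $X_2,\dots,X_d$ have finite sample spaces, then every rule has finite feedback: take the same $S_i$, and let the $h_{it}$ be the indicators of the values of $(x_{i+1},\dots,x_d)$. This gives the theorem of Gutmann (1982a). Theorem 2.1 also covers a coordinator who sends agent $i$ one of finitely many messages, computed in any way from the observations other than $X_i$.

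No convexity, continuity or compactness is assumed. Thus, the Poisson and gamma versions of the paradox also require unbounded communication when the coins are private.

## 3 Improvement with two bits and a public coin

From now on, $X\sim{\rm N}_d(\theta,I_d)$ with $d\ge3$, and $\phi_s$ denotes the density of ${\rm N}(0,s^2)$. We use the identity of Stein (1981): for a bounded Lipschitz function $u$,
$$
{\rm E}\{X_i+u(X_i)-\theta_i\}^2-1={\rm E}\{u(X_i)^2+2u'(X_i)\}. \tag{5}
$$

A public coin with finitely many values can be added to the transcript, so it does not escape Theorem 2.1. A coin with infinitely many values does. The following protocol mixes Gaussian weights over their scale, as in Strawderman (1971).

1. The public coin selects a uniformly distributed pair $\{j,l\}$ of agents and, independently, $t=U^5$ with $U$ uniform on $(0,1)$.
2. Independently, agents $j$ and $l$ announce the bit 1 with probabilities $e^{-tX_j^2}$ and $e^{-tX_l^2}$.
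3. If both bits are 1, every agent $i\notin\{j,l\}$ reports $(1-te^{-tX_i^2})X_i$. In all other cases, agent $i$ reports $X_i$.

**Theorem 3.1.** *This two-bit protocol satisfies*
$$
\Delta(\theta)\le-3^{-3/2}\binom d2^{-1}\sum_{C\subset\{1,\dots,d\},\ |C|=3}\exp\left(-\frac{\|\theta_C\|^2}{3}\right).
$$
*In particular, it dominates $X$, and $\Delta(0)\le-3^{-5/2}(d-2)$.*

*Proof.* For $u(x)=-txe^{-tx^2}$,
$$
u^2+2u'=t^2x^2e^{-2tx^2}+(4t^2x^2-2t)e^{-tx^2}\le(5t^2x^2-2t)e^{-tx^2}.
$$
Given the coin, the two bits are independent of $X_i$ for $i\notin\{j,l\}$. By (5), the excess risk of such an agent is at most
$$
{\rm E}_\theta\left[(5t^2X_i^2-2t)\,e^{-t(X_i^2+X_j^2+X_l^2)}\right].
$$
Each triple $C$ arises as $\{i\}\cup\{j,l\}$ in three ways. With $w=\|X_C\|^2$, the three integrands add up to $(5t^2w-6t)e^{-tw}$. The density of $t$ is $t^{-4/5}/5$, and
$$
\int_0^1\frac{t^{-4/5}}5(5t^2w-6t)e^{-tw}\,{\rm d}t=-\left[t^{6/5}e^{-tw}\right]_0^1=-e^{-w}.
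$$
Since ${\rm E}_\theta e^{-\|X_C\|^2}=3^{-3/2}e^{-\|\theta_C\|^2/3}$, the first bound follows. The second follows from $\binom d3/\binom d2=(d-2)/3$. ∎

Thus two bits in total, heard by all agents, give a gain of the same order in $d$ as the James–Stein estimator. Next, we show by the method of Blyth (1951) that the second bit is necessary.

**Theorem 3.2.** *If a public-coin protocol uses one bit and has $\Delta\le0$ everywhere, then $\delta=X$ almost surely.*

*Proof.* Let $Z=\delta-X$, so that ${\rm E}_\theta\|Z\|^2\le4d$. Let $J$ be the speaker, who is determined by the public coin; silence is treated as a constant bit. The function
$$
v_{ij}(x)={\rm E}[Z_i^21\{J=j\}\mid X=x]
$$
depends only on $(x_i,x_j)$.

Let $\pi$ be a finite prior measure with marginal density $m$. The posterior mean of $X-\theta$ is $-\nabla\log m(X)$, and $\|z\|^2-2z^\top y\ge\|z\|^2/2-2\|y\|^2$. Therefore
$$
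0\ge\int\Delta\,{\rm d}\pi\ge\frac12\sum_{i,j}\int v_{ij}\,m\,{\rm d}x-2\int\frac{\|\nabla m\|^2}{m}\,{\rm d}x. \tag{6}
$$

For $n\ge2$ and $\vartheta\in\mathbb R^2$, take the standard cutoff
$$
h_n(\vartheta)=\min\{1,(1-\log\|\vartheta\|/\log n)_+\}.
$$
Let $m_n$ be the convolution of $h_n^2$ with the ${\rm N}_2(0,I_2)$ density. Then $m_n\ge m_2>0$, and the Cauchy–Schwarz inequality gives
$$
\int\frac{\|\nabla m_n\|^2}{m_n}\le4\int\|\nabla h_n\|^2=O(1/\log n).
$$
Give $(\theta_1,\theta_2)$ the prior density $h_n^2$, and give the other coordinates independent ${\rm N}(0,s^2-1)$ priors. Then (6) yields
$$
\frac12\int(v_{11}+v_{12})\,m_2\,{\rm d}x_1{\rm d}x_2\le2\int\frac{\|\nabla m_n\|^2}{m_n}+\frac{2(d-2)}{s^2}\int m_n .
$$
Letting $s\to\infty$ and then $n\to\infty$ shows that $v_{11}=v_{12}=0$ almost everywhere. The same argument applies to every ordered pair of agents. Hence $Z=0$ almost surely. ∎

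## 4 Lower bound on the excess risk

By Theorem 2.1, a private-coin protocol of bounded length that gains at the origin must lose somewhere. To bound this loss, we replace Lemma 2.1 by an explicit family of priors. For $s\ge1$, let $\pi_s$ be the measure ${\rm N}(0,s^2-1)$ plus an atom of mass $s^{-3/2}$ at zero. Its total mass is at most 2.

**Lemma 4.1.** *Let $u:\mathbb R\to\mathbb R$ satisfy $\int u^2\phi_s<\infty$ for all $s\ge1$. With $Y\sim{\rm N}(\mu,1)$, put*
$$
\rho_u(\mu)={\rm E}_\mu\{u(Y)^2+2u(Y)(Y-\mu)\},\qquad y_u(s)=s\left(\int u^2\phi_s\right)^{1/2}.
$$
*Then $y_u$ is nondecreasing, and the following hold for $1\le s\le S$.*

*(i) If $y_u(s)\ge4$, then $\int\rho_u\,{\rm d}\pi_s\ge0$.*

*(ii) If $y_u(S)<4$, then $\int\rho_u\,{\rm d}\pi_s\ge-16\,s^{-3/2}S^{-1/2}$.*

*Proof.* Since $s\phi_s(x)$ is nondecreasing in $s$, so is $y_u(s)^2/s$, and hence so is $y_u$. Write $y=y_u(s)$.

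Under $\mu\sim{\rm N}(0,s^2-1)$, $Y$ has density $\phi_s$ and ${\rm E}[Y-\mu\mid Y]=Y/s^2$. By the Cauchy–Schwarz inequality, the normal part of $\pi_s$ contributes at least $(y^2-2y)/s^2$. For the atom, $\rho_u(0)\ge-2y_u(1)\ge-2ys^{-1/2}$. Thus
$$
\int\rho_u\,{\rm d}\pi_s\ge\frac{y^2-4y}{s^2},
$$
which proves (i). In case (ii), $y\le4(s/S)^{1/2}$, and the bound follows. ∎

**Theorem 4.1.** *Suppose that a private-coin protocol with at most $T$ transcripts satisfies $\Delta(0)\le-c<0$ and $\sup_\theta\Delta(\theta)\le\varepsilon$, where $0\le\varepsilon<\infty$. Then*
$$
\varepsilon\ge\frac{c}{2^{d+1}}\,\sigma^{-(3d)^{dT+1}/2},\qquad\text{where }\ \sigma=\left(\frac{2^{d+4}dT}{c}\right)^{2/3}. \tag{7}
$$

*Proof.* Discard the transcripts that have probability zero; these are the same for all $\theta$. Let $x_i+z_{i\tau}(x_i,\omega_i)$ be the report of agent $i$ at the leaf $\tau$. With the sets of (2), define
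$$
u_{i\tau}(x_i)={\rm E}\big[(z_{i\tau}1_{A_{i\tau}})(x_i,\omega_i)\big],\qquad v_{i\tau}(x_i)={\rm E}\big[(z_{i\tau}^21_{A_{i\tau}})(x_i,\omega_i)\big],
$$
and let $q_{j\tau}(\theta_j)={\rm E}_{\theta_j}a_{j\tau}(X_j)\in(0,1]$. Then $u_{i\tau}^2\le v_{i\tau}$, and
$$
\sum_{i,\tau}{\rm E}_{\theta_i}v_{i\tau}(X_i)\prod_{j\ne i}q_{j\tau}(\theta_j)={\rm E}_\theta\|\delta-X\|^2\le4d+2\varepsilon .
$$
Integrating against ${\rm N}_d(0,(s^2-1)I_d)$ shows that $\int v_{i\tau}\phi_s<\infty$. Thus Lemma 4.1 applies to every $u_{i\tau}$. Expanding the squared error and using (2) gives
$$
\Delta(\theta)\ge\sum_{i,\tau}\rho_{u_{i\tau}}(\theta_i)\prod_{j\ne i}q_{j\tau}(\theta_j). \tag{8}
$$

Since $c\le d$, we have $\sigma>1$. Put $s_k=\sigma^{(3d)^k}$. By monotonicity, each of the at most $dT$ functions $u=u_{i\tau}$ satisfies $y_u(s_k)<4\le y_u(s_{k+1})$ for at most one $k$. Hence there is $k\in\{0,\dots,dT\}$ for which none of them does. Take $s=s_k$ and $S=s_{k+1}=s^{3d}$.

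Every $u_{i\tau}$ now falls under (i) or (ii) of Lemma 4.1. Also, $0\le\int q_{j\tau}\,{\rm d}\pi_s\le2$. From (8) and $s\ge\sigma$,
$$
\int\Delta\,{\rm d}\pi_s^{\otimes d}\ge-2^{d+3}dT\,s^{-3/2}s^{-3d/2}\ge-\frac c2\,s^{-3d/2}.
$$
On the other hand, $\pi_s^{\otimes d}$ has total mass at most $2^d$ and an atom of mass $s^{-3d/2}$ at the origin. Thus
$$
\int\Delta\,{\rm d}\pi_s^{\otimes d}\le2^d\varepsilon-c\,s^{-3d/2}.
$$
The two bounds give $\varepsilon\ge2^{-d-1}c\,s^{-3d/2}$, and (7) follows from $s\le s_{dT}$. ∎

## 5 Improvement by additional multiscale shrinkage

The bound (7) is doubly exponential in the number of transcripts. We now show that this order is attained. The construction combines a quantized James–Stein estimator with an additional shrinkage that absorbs its excess risk.

We begin with the additional shrinkage, which involves only agents 1, 2 and 3. Let $F_0=0,F_1=1,\dots$ be the Fibonacci numbers. For $r\ge1$, put
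$$
R_k=r\,2^{4k+F_k},\qquad k\ge0 .
$$
From $F_k+F_{k-3}=2F_{k-1}$, we have
$$
16R_kR_{k-3}=R_{k-1}^2,\qquad k\ge3. \tag{9}
$$
Let $i(k)\in\{1,2,3\}$ be congruent to $k$ modulo 3. For $k\ge3$, let $u_k$ be the odd continuous function that is linear on $[0,R_{k-3}]$ and on $[R_{k-3},R_k]$, equals $-1/R_k$ at $R_{k-3}$, and vanishes on $[R_k,\infty)$.

*Step $k$* is the following two-bit protocol. For $j=k-2$ and $j=k-1$, agent $i(j)$ announces whether $|X_{i(j)}|\le R_j$. If both inequalities hold, agent $i(k)$ reports $X_{i(k)}+u_k(X_{i(k)})$. All other reports equal the observations.

For $3\le K\le\infty$, define $\mathcal L_{r,K}$ as follows. Agent 1 draws $k\ge3$ with probability $2^{2-k}$. If $k\le K$, then $k$ is announced and step $k$ is run. Otherwise, agent 1 announces a stop and the estimate is $X$. For finite $K$, this uses at most $\lceil\log_2K\rceil+2$ bits.

**Lemma 5.1.** *The protocol $\mathcal L_{r,K}$ satisfies*
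$$
\Delta(\theta)\le-2^{-15}r^{-2}\,{\rm P}_\theta(\|X\|\le r)+4^{-F_K},
$$
*where the last term is zero for $K=\infty$.*

*Proof.* For $|x|<R_{k-3}$, (9) gives
$$
u_k^2+2u_k'\le\frac1{R_k^2}-\frac2{R_kR_{k-3}}\le-\frac1{R_kR_{k-3}}=-\frac{16}{R_{k-1}^2}.
$$
For $R_{k-3}<|x|<R_k$, the inequality $R_k\ge2R_{k-3}$ gives
$$
u_k^2+2u_k'\le\frac1{R_k^2}+\frac2{R_k(R_k-R_{k-3})}\le\frac5{R_k^2}.
$$
For $k\ge2$, let
$$
B_k=\{x\in\mathbb R^d:|x_{i(j)}|\le R_j\text{ for }j=k-2,k-1,k\},\qquad H_k=2^{5-k}R_k^{-2}\,{\rm P}_\theta(X\in B_k).
$$
Note that $i(k-3)=i(k)$. Thus $X\in B_{k-1}$ means that both announcements of step $k$ are affirmative and $|X_{i(k)}|\le R_{k-3}$. By (5), the excess risk $\Delta_k$ of step $k$ satisfies
$$
2^{2-k}\Delta_k(\theta)\le2^{2-k}\left\{-\frac{16}{R_{k-1}^2}{\rm P}_\theta(X\in B_{k-1})+\frac5{R_k^2}{\rm P}_\theta(X\in B_k)\right\}\le H_k-H_{k-1}.
$$
Summing over $3\le k\le K$ gives $\Delta(\theta)\le H_K-H_2$. Here $H_K\le4^{-F_K}$. Since $R_2=2^9r$ and $B_2$ contains the ball of radius $r$, we also have $H_2\ge2^{-15}r^{-2}{\rm P}_\theta(\|X\|\le r)$. The $\Delta_k$ are uniformly bounded, so the case $K=\infty$ follows in the limit. ∎

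In particular, $\mathcal L_{r,\infty}$ dominates $X$. If $k$ is sent in unary, this private-coin protocol uses four bits on average. Thus, bounded length in Section 2 cannot be weakened to bounded expected length.

The next lemma supplies the main part of the gain at the origin. It is proved in the Appendix.

**Lemma 5.2.** *For $0<c'<d-2$ and $\eta>0$, there are $r\ge1$ and a deterministic protocol of bounded length such that*
$$
\Delta(0)\le-c',\qquad\Delta(\theta)\le\eta\,r^{-2}\,{\rm P}_\theta(\|X\|\le r)\quad\text{for all }\theta .
$$
*In this protocol, each agent sends one message, determined by its own observation. Its report uses only that observation and the messages of the other agents.*

Fix $0<c<d-2$. Let $b(\varepsilon)$ be the least number of bits used by a private-coin protocol with $\Delta(0)\le-c$ and $\sup_\theta\Delta(\theta)\le\varepsilon$.

**Theorem 5.1.** *For all sufficiently small $\varepsilon>0$,*
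$$
\log_2\log\log\frac1\varepsilon-\log_2\{d\log(3d)\}-1\ \le\ b(\varepsilon)\ \le\ \log_2\log\log\frac1\varepsilon+6 .
$$

*Proof.* For the upper bound, choose $0<\lambda<1$ and $c'<d-2$ with $(1-\lambda)c'>c$. Apply Lemma 5.2 with $\eta=2^{-15}\lambda$, and let $b_0$ be the length of the resulting protocol. Agent 1 announces a random bit that selects $\mathcal L_{r,K}$ with probability $\lambda$ and the protocol of Lemma 5.2 otherwise. By the two lemmas, the mixture satisfies
$$
\sup_\theta\Delta(\theta)\le4^{-F_K},\qquad\Delta(0)\le-(1-\lambda)c'+4^{-F_K}. \tag{10}
$$
Take the least $K\ge3$ with $4^{-F_K}\le\varepsilon$. Then
$$
K=\frac{\log\log(1/\varepsilon)}{\log\{(1+\sqrt5)/2\}}+O(1),
$$
so $K\le4\log\log(1/\varepsilon)$ for small $\varepsilon$. For small $\varepsilon$ we also have $\Delta(0)\le-c$, and the number of bits is at most
$$
1+\max\{b_0,\lceil\log_2K\rceil+2\}\le\log_2K+4 .
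$$
This proves the upper bound.

For the lower bound, apply Theorem 4.1 with $T=2^{b(\varepsilon)}$. It shows that $T\to\infty$ as $\varepsilon\to0$, and that
$$
\log\log(1/\varepsilon)\le\{1+o(1)\}\,T\,d\log(3d).
$$
Taking logarithms to base 2 completes the proof. ∎

Private coins are not needed for the order of growth. Replace the mixture by its conditional mean given $X$, which has no larger risk. This mean can be computed if the messages of Lemma 5.2 are sent and each of agents 1, 2 and 3 announces the least $j\le K$ with $|X_i|\le R_j$, or that none exists. The resulting deterministic protocol uses $3\log_2\log\log(1/\varepsilon)+O(1)$ bits.

With a public coin, the same construction gives exact domination at a cost that does not grow with the dimension.

**Theorem 5.2.** *For every $0<\gamma<1$, there is $b<\infty$ with the following property. For every $d\ge3$, some public-coin protocol using $b$ bits satisfies $\Delta\le0$ everywhere and $\Delta(0)\le-\gamma(d-2)$.*

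*Proof.* In the mixture of (10), take $K=\infty$ and let the public coin make all random choices. For $m\ge3$ agents and any $0<c<m-2$, this gives a protocol of bounded length whose excess risk satisfies $\Delta^{(m)}\le0$ and $\Delta^{(m)}(0)\le-c$. Given the coin, each message depends only on its sender's observation, and no report uses the reporting agent's own message.

Fix $m$ with $(m-3)/m>\gamma$, and take $c=m-3$. Regard the $m$ agents of this protocol as roles. For $d\ge m$, let the public coin select one role uniformly and assign the other $m-1$ roles to distinct agents uniformly at random. These agents send the messages of their roles and report their own observations. Each of the remaining $d-m+1$ agents stays silent and computes the report of the selected role from its own observation.

The number of bits is bounded in terms of $m$ alone. If $(j_1,\dots,j_m)$ is a uniformly distributed tuple of distinct agents, then
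$$
\Delta(\theta)=\frac{d-m+1}{m}\,{\rm E}\,\Delta^{(m)}(\theta_{j_1},\dots,\theta_{j_m})\le0 .
$$
Moreover, $\Delta(0)\le-(d-m+1)(m-3)/m\le-\gamma(d-2)$ for all large $d$. The finitely many remaining dimensions are covered by the first paragraph with $m=d$. ∎

We have not determined the additive constant in Theorem 5.1, nor the largest gain attainable with two bits.

## Appendix A: Proof of Lemma 5.2

First, we construct a compactly supported version of the James–Stein correction. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1/8]$ and $\chi=0$ on $[1/4,\infty)$. For $0<\kappa<1$ and $r\ge1$, put $w=\|x\|^2$, $\alpha=(d-2)/4$ and
$$
\psi(w)=(1+\kappa w)^{-\alpha}\chi(w/r^2),\qquad g(x)=-\frac{(d-2)\psi(w)}{w+\kappa}\,x .
$$
Then $g$ is smooth and vanishes for $\|x\|\ge r/2$. Let $f_i=g_i^2+2\,\partial g_i/\partial x_i$ and $D=\sum_if_i$. Since ${\rm div}\{x/(w+\kappa)\}\ge(d-2)/(w+\kappa)$,
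$$
D(x)\le\frac{(d-2)^2(\psi^2-2\psi)+4(d-2)\,w|\psi'|}{w+\kappa}. \tag{11}
$$

Below, $C$ denotes constants depending only on $d$ and $\chi$. We have
$$
w|\psi'(w)|\le\alpha\psi(w)+C(1+\kappa r^2/8)^{-\alpha}\,1\{r^2/8\le w\le r^2/4\}.
$$
Because $4\alpha=d-2$ and $\psi^2\le\psi$, (11) gives
$$
\sup_xD(x)\le Cr^{-2}(1+\kappa r^2/8)^{-\alpha},
$$
which is $o(r^{-2})$ as $r\to\infty$ for fixed $\kappa$.

The right side of (11) is bounded in absolute value by $C/w$, which is integrable under ${\rm N}_d(0,I_d)$. It tends to $-(d-2)^2/w$ as $r\to\infty$ and then $\kappa\to0$. By dominated convergence, its expectation at $\theta=0$ tends to $-(d-2)$. Hence we can fix $\kappa$ and then $r$ so that
$$
{\rm E}_0D(X)<-c',\qquad\sup_xD(x)<\eta r^{-2}. \tag{12}
$$

Next, we quantize. Agent $j$ announces a point $\hat X_j$ nearest to $X_j$ in the grid $\{kr/n:k=-n,\dots,n\}$. Let $x^{(i)}$ be the vector with $i$th coordinate $x_i$ and other coordinates $\hat x_j$. Agent $i$ reports $X_i+g_i(X^{(i)})$. Applying (5) conditionally on the other observations,
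$$
\Delta(\theta)={\rm E}_\theta D_n(X),\qquad D_n(x)=\sum_if_i(x^{(i)}).
$$

If $|x_j|>r$ for some $j\ne i$, then $f_i(x^{(i)})=f_i(x)=0$. Otherwise, $\|x^{(i)}-x\|\le r\sqrt d/(2n)$. The $f_i$ are uniformly continuous, so $D_n\to D$ uniformly. Also, $D_n$ vanishes for $\|x\|>r$ once $n>\sqrt d$. By (12), a sufficiently large $n$ gives
$$
{\rm E}_0D_n(X)\le-c',\qquad D_n(x)\le\eta r^{-2}\,1\{\|x\|\le r\}.
$$
Taking expectations proves the lemma. ∎
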